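\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=.95in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\av}[1]{\langle #1\rangle}
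\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title[Emergence of an outlier with two moments]{Emergence of a non-Hermitian outlier\\ with only two moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be an $N\times N$ Wigner matrix and $v$ a unit vector. Dubach and Erd\H{o}s proved that if the entries have all moments, then $H+itvv^*$ has a separated outlier once $t>1+N^{-1/3+\eps}$. We show that the timescale $N^{-1/3}$ only requires a finite variance, and holds with no loss of $N^\eps$, provided it is measured from a critical time that heavy tails can displace. The usual location $i(t-1/t)$ remains valid down to this timescale for every $v$ if and only if the tail of the entries is $O(x^{-3})$, and for a uniformly distributed $v$ if and only if it is $O(x^{-8/3})$.
\end{abstract}

\maketitle

\section*{Introduction}

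An anti-Hermitian perturbation of rank one moves the eigenvalues of a Hermitian random matrix into the complex plane, and beyond a critical coupling one of them detaches from the others. This outlier is the broad resonance of scattering theory \cite{FS}, and a non-Hermitian relative of the outlier in the BBP transition \cite{BBP}. Its location for a fixed coupling was established in \cite{OW,Rochet}. Dubach and Erd\H{o}s \cite{DE} followed it down to a distance $N^{-1/3+\eps}$ from the transition. Fyodorov, Khoruzhenko and Poplavskyi \cite{FKP} then confirmed this scale for the GUE by computing the mean density of eigenvalues; see \cite{DR} for a survey. These results on the transition need entries with moments of all orders. We ask which of their conclusions really depend on that assumption. \medskip

In all that follows, $H$ is Hermitian with independent entries $h_{ab}$, $a\le b$. For $a<b$, the variable $\sqrt N h_{ab}$ is distributed as a fixed real or complex variable $\chi$ with
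\[
\E\chi=0,\qquad \E|\chi|^2=1,
\]
and the $\sqrt Nh_{aa}$ have a fixed square-integrable law. \emph{No other moment is assumed.} We study
\[
G_t:=H+itvv^*,\qquad 0<t\le T,
\]
where $T\ge2$ is a constant. The unit vector $v$ is either uniform on the real or complex sphere and independent of $H$ (the \emph{uniform case}), or deterministic and arbitrary (the \emph{fixed case}). Put $t^*=t-1/t$. The main theorem of \cite{DE} says that when all moments are finite, with high probability, for all $t>1+N^{-1/3+\eps}$, one eigenvalue is within $N^{\eps/4}/\sqrt{Nt^*}$ of $it^*$ and the others have imaginary part below $N^\eps/(N(t^*)^2)$. \medskip

With two moments, $it^*$ has to be replaced by a nearby curve $z_t$, which crosses the real axis at a \emph{critical time} $t_c$. In the uniform case the curve is deterministic,
\be\label{tc}
t_c=1-\Big(\frac12+o(1)\Big)\beta_N+O(N^{-1/2}),\qquad \beta_N:=\E\frac{|\chi|^4}{N+|\chi|^2},
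\ee
and after this recentering the whole theorem of \cite{DE} holds, with high probability (Theorem \ref{thm:main}). In particular, the outlier is separated at all times $t>1+N^{-1/3+\eps}$ for every law of finite variance. In the fixed case the curve is random, and the same bounds hold above the bulk of the spectrum with probability tending to one. In both cases the transition takes place within $O(N^{-1/3})$ of $t_c$, and for the usual symmetry classes no shorter window will do (Theorem \ref{thm:window}). Theorem \ref{thm:iff} determines when the recentering can be dispensed with: the necessary and sufficient condition is $\PP(|\chi|>x)=O(x^{-8/3})$ for uniform $v$, and $\PP(|\chi|>x)=O(x^{-3})$ if all fixed $v$ are allowed. \medskip

Section \ref{sec:first} writes $H=A+B$, where $A$ carries the tails and $B$ has entries of size $O(N^{-1/2})$ with independent signs. Extracting a Bernoulli component is an old device, see \cite{AGKW}. Its use here is that $A$ has variance less than one, so that $A+itvv^*$ is already supercritical at $t=1$. The curve $z_t$ is then obtained by subordination \cite{Biane} from the resolvent of $A$ far from the real axis. \medskip

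Section \ref{sec:res} estimates the resolvent of $H$ using the randomness of the signs. The isotropic law of \cite{KY} requires light tails, and the local law of \cite{Aggarwal} for $2+\eps$ moments does not have the precision needed here. Our main input is the self-consistent equation of He, Knowles and Rosenthal \cite{HKR}. The a priori bounds adapt an argument of \cite{ESY}, and the recursion for moments follows the method of \cite{HK}. Section \ref{sec:out} deduces the main results by Rouch\'e's theorem, as in \cite{DE}. \medskip

For a fixed $v$, the restriction to the bulk in Theorem \ref{thm:window} can be dropped when the tail is $o(x^{-8/3})$, and Proposition \ref{prop:counter} shows that it cannot be dropped in general. Entries of infinite variance are left open: the variance of $B$ then tends to zero, and our method does not apply.

\subsection*{Notations and conventions}

\begin{definition}
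An event holds with high probability if its complement has probability $O(N^{-D})$ for every $D$. We write $X\prec Y$ or $X=O_\prec(Y)$ if, for every $\eps>0$, $|X|\le N^\eps Y$ with high probability. For a matrix, $X=O_\prec(Y)$ means that $X_{xy}:=\av{x,Xy}\prec Y$ uniformly in deterministic unit vectors $x,y$.
\end{definition}

The symbols $O_\PP,o_\PP$ refer to tightness and convergence in probability. An index $a$ stands for the basis vector $e_a$. We write $\av X=N^{-1}\Tr X$, $\dd(X)$ for the vector of diagonal entries, and $\circ$ for the entrywise product. For $z=E+i\eta$ in the upper half-plane $\C_+$, let
\[
R=(H-z)^{-1},\qquad g=\av R,\qquad \W=R_{vv},\qquad \Psi=(N\eta)^{-1/2}.
\]
We freely use the Ward identity $\|Ry\|^2=\|R^*y\|^2=\Im R_{yy}/\eta$. High-probability bounds are made simultaneous in spectral parameters by Lipschitz continuity and a grid of polynomial size. The eigenvalues of $G_t$ satisfy $0\le\Im\la\le t$. Since $\det(G_t-z)=\det(H-z)(1+it\W(z))$, those in $\C_+$ are, with multiplicity, the solutions of
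\be\label{secular}
\W(z)=i/t .
\ee

The Stieltjes transform of the semicircle law of variance $s^2$ is $m_s$. We denote by $\m$ the continuation of $m_1$ from $\C_+$ through $(-2,2)$. Its inverse is $J(m)=-m-1/m$, and $J(i/t)=it^*$. We fix a sufficiently small $\kappa>0$ and call \emph{bulk eigenvalues} those in
\[
\B:=\{E+i\eta\ :\ |E|\le2-\kappa,\ 0\le\eta\le2T\}.
\]
Constants may depend on $T$, $\kappa$ and the laws of the entries.

\section{First properties of the approximate trajectory}\label{sec:first}

\subsection{Splitting off random signs}

Let $\chi'$ be an independent copy of $\chi$, and set
\[
\chi_B=\tfrac12(\chi-\chi')\mathbf 1_{|\chi-\chi'|\le L},\qquad \chi_A=\chi-\chi_B,\qquad \sigma^2=\E|\chi_B|^2\le\tfrac12 .
\]
As $L\to\infty$, we have $\sigma^2\to\frac12$ and $\E\chi_B^2\to\frac12\E\chi^2$. We fix $L$ such that $\sigma>0$, and such that $|\E\chi_B^2|<\sigma^2$ if $|\E\chi^2|<1$. Exchanging $\chi$ and $\chi'$ on the event $|\chi-\chi'|\le L$ shows that $(\chi_A,\chi_B)$ and $(\chi_A,-\chi_B)$ have the same law. So $\chi$ is distributed as $\chi_A\pm\chi_B$, with an independent uniform sign. Doing this for every entry, we realize $H$ as
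\[
H=A+B.
\]
Here $A$ is a Wigner matrix with the diagonal of $H$ and with off-diagonal law $\chi_A$, which is centered and has variance $s^2=1-\sigma^2$. The matrix $B$ has zero diagonal and entries distributed as $\pm\chi_B/\sqrt N$. The two matrices are not independent.

\subsection{Macroscopic estimates}

For $\om\in\C_+$, let $M(\om)=(A-\om)^{-1}$, $m_A=\av M$ and $\bar m=\E m_A$. Let $\nu_y$ be the spectral measure of $A$ at a unit vector $y$. The errors will be measured by
\[
\varrho_N=\E\Big[|\chi_A|^2\min\Big(1,\frac{|\chi_A|}{\sqrt N}\Big)\Big],\quad
\theta_N=\Big(\frac{\E[|\chi_A|^4;|\chi_A|\le N^{1/3}]}N\Big)^{1/2}+\E\big[|\chi_A|^2;|\chi_A|>N^{1/3}\big].
\]
We have $cN^{-1/2}\le\varrho_N\le\theta_N\to0$. As $\chi-\chi_A$ is bounded, a tail $\PP(|\chi|>x)=O(x^{-p})$ with $2<p<3$ gives $\varrho_N=O(N^{1-p/2})$, and likewise with $o$ in place of $O$. A tail $O(x^{-3})$ gives $\theta_N=O(N^{-1/3})$.

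\begin{lemma}\label{lem:macro}
The following hold uniformly in deterministic unit vectors $y$, and locally uniformly in $\om\in\C_+$.
\begin{enumerate}
\item[(a)] $|\E M_{yy}-m_s|\le C\varrho_N$ and $\E|M_{yy}-m_s|\le C\theta_N$.
\item[(b)] $\E\,\nu_y(|x|>2s+c)=O(\varrho_N)$ for every $c>0$.
\item[(c)] $m_A-\bar m\prec N^{-1/2}$. Moreover, for every $\delta>0$, with high probability $|m_A-m_s|\le\delta$ on all of $\{\Im\om\ge\delta\}$.
\end{enumerate}
The same is true of $H$, with $s=1$ and $\chi$ in place of $\chi_A$.
\end{lemma}

\begin{proof}
Let $\om$ be bounded and $\gamma=\Im\om$. In this proof $C_\gamma$ stands for $C\gamma^{-C}$. Resampling a row changes $m_A$ by $O(1/(N\gamma))$, so by Azuma's inequality $m_A-\bar m$ is subgaussian on the scale $1/(\sqrt N\gamma)$.

For $e=\{a,b\}$ with $a\ne b$, let $h=A_{ab}$, $V=he_ae_b^*+\bar he_be_a^*$ and $M^e=(A-V-\om)^{-1}$. Put $r_a=|M_{ay}|+|M_{ya}|$, and define $r^e_a$ in the same way from $M^e$. Then $\sum_ar_a^2\le C_\gamma$ and $r_a^e\le r_a+C_\gamma|h|(r_a+r_b)$. The matrix $M^e$ is independent of the event $|h|\le2N^{-1/2}$, which has probability at least $3/4$. Restricting expectations to this event gives
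\be\label{rsums}
\sum_{a\neq b}\E\big[(r_a^e)^2+(r_a^e)^4\big]\le C_\gamma N,\qquad \sum_{a\ne b}\E(r_a^er_b^e)^2\le C_\gamma .
\ee

The resolvent identity gives $M_{by}=M^e_{by}-(M^eVM^e)_{by}+O(C_\gamma\min(|h|,|h|^2)(r_a^e+r_b^e))$. Hence
\[
\E[hM_{by}]=-\frac{s^2}N\E[M_{bb}M_{ay}]-\E[h^2]\,\E[M_{ba}M_{by}]+O\Big(\frac{C_\gamma\varrho_N}N\E(r_a^e+r_b^e)\Big),
\]
where we replaced $M^e$ by $M$ in the main terms using $\E|h|\le C\varrho_N$. We insert this in the identity $1+\om M_{yy}=\sum_{a,b}\bar y_aA_{ab}M_{by}$. The terms with $\E[h^2]$ contribute at most $N^{-1}\E[\|M\|_\HS\|My\|]\le C_\gamma N^{-1/2}$, and the terms $a=b$ obey the same bound. By \eqref{rsums} and the concentration of $m_A$,
\[
1+(\om+s^2\bar m)\E M_{yy}=O(C_\gamma\varrho_N).
\]
Averaging over $y=e_a$ gives $(\bar m-m_s)(\om+s^2\bar m+s^2m_s)=O(C_\gamma\varrho_N)$. The second factor has imaginary part at least $\gamma$, and so does $\om+s^2\bar m$. Therefore $|\E M_{yy}-m_s|\le C_\gamma\varrho_N$. This bound is polynomial in $1/\gamma$, so the Helffer--Sj\"ostrand formula, applied to a smooth cutoff equal to one on $[-2s,2s]$, yields (b).

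Next, reveal the entries one at a time. The increments of the martingale associated with $M_{yy}$ are differences of conditional expectations of
\[
M_{yy}-M^e_{yy}=-(M^eVM^e)_{yy}+(M^eVMVM^e)_{yy}.
\]
The first term is $O(|h|r^e_ar^e_b)$ and the second is $O(C_\gamma|h|^2(r_a^e+r_b^e)^2)$. A diagonal entry contributes $O(C_\gamma|A_{aa}|r_a^{\{a\}})$, and these have total variance $O(C_\gamma/N)$. We sum the second term on $\{|h|>N^{-1/6}\}$ in $L^1$, and everything else in $L^2$ by orthogonality. By \eqref{rsums} we get $\E|M_{yy}-\E M_{yy}|\le C_\gamma\theta_N$, which completes (a).

Finally, a weak neighborhood of the semicircle law can be specified by finitely many values of the Stieltjes transform, and weak convergence implies uniform convergence of Stieltjes transforms on $\{\Im\om\ge\delta\}$. This gives (c).
\end{proof}

\subsection{The curve and the critical time}

The function $\om_0(z)=z+\sigma^2\m(z)$ maps a neighborhood of $\B$ into the interior of $\K=\{\Im\om\ge c,\ |\om|\le3T+3\}$, for a small $c>0$. It satisfies $m_s\circ\om_0=\m$, and so inverts $\om\mapsto\om-\sigma^2m_s(\om)$. Let
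\[
\psi(\om)=\om-\sigma^2m_A(\om).
\]
Suppose that $|m_A-m_s|\le\delta_0$ on $\K$, for a small constant $\delta_0$. By Cauchy's estimates, $\psi\circ\om_0$ is $C^1$-close to the identity on a rectangle containing $\B$ in its interior, and is therefore invertible. The function $\om(\cdot)=\om_0\circ(\psi\circ\om_0)^{-1}$ is holomorphic near $\B$, close to $\om_0$, and solves
\be\label{subord}
\om(z)=z+\sigma^2m_A(\om(z)).
\ee
Moreover, there is $c_0>0$, independent of $\delta_0$, such that for $z\in\B$
\be\label{stab}
|\hat\om-\om_0(z)|\le c_0\quad\Longrightarrow\quad \hat\om\in\K\ \text{ and }\ |\hat\om-\om(z)|\le C|\psi(\hat\om)-z| .
\ee
We write $M_z=M(\om(z))$. The same construction with $\bar m$ in place of $m_A$ gives a deterministic function $\tilde\om(z)$.

\begin{definition}
In the fixed case, let $\m_N(z)=(M_z)_{vv}$ and $\delta_N=\sup_\K(|m_A-m_s|+|M_{vv}-m_s|)$. If $\delta_N>\delta_0$, we set $\m_N=\m$ instead. In the uniform case, let $\m_N=\bar m\circ\tilde\om$ and $\delta_N=\sup_\K|\bar m-m_s|$.
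\end{definition}

By Lemma \ref{lem:macro} and Cauchy's formula, $\delta_N=O_\PP(\theta_N)$ in the fixed case and $\delta_N=O(\varrho_N)$ in the uniform case. We recall the Hanson--Wright inequality \cite{RV}: a quadratic form with matrix $Y$, in independent centered uniformly subgaussian variables, deviates from its mean by $O_\prec(\|Y\|_\HS)$. Writing a uniform $v$ as a normalized Gaussian vector, we obtain
\be\label{sphere}
Y_{vv}-\av Y\prec N^{-1}\|Y\|_\HS
\ee
for $Y$ independent of $v$. With Lemma \ref{lem:macro}(c) and \eqref{stab}, this shows that in the uniform case
\be\label{unif}
\sup_{z\in\B}|(M_z)_{vv}-\m_N(z)|\prec N^{-1/2}.
\ee

In both cases $J\circ\m_N=\mathrm{id}+O(\delta_N)$ in $C^1$ near $\B$. So, for a constant $t_0<1$ and all $t\in[t_0,T]$, the function $\m_N-i/t$ has exactly one zero there, which is simple:
\be\label{curve}
z_t:=(J\circ\m_N)^{-1}(it^*)=it^*+O(\delta_N),\qquad \partial_tz_t=i(1+t^{-2})(1+O(\delta_N)).
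\ee
The \emph{critical time} $t_c$ is the unique time at which $z_t$ is real, and we put $E_c=z_{t_c}$. Since $J$ is Lipschitz away from zero and $|\m|\le1$ on $\B$, we have for $z\in\B$
\be\label{lower}
|\m_N(z)-i/t|\ge c|z-z_t|\quad(t_0\le t\le T),\qquad |\m_N(z)-i/t|\ge c\quad(t<t_0).
\ee

The next result is a heavy-tailed counterpart of the fourth-cumulant correction known for sparse matrices \cite{LS}.

\begin{proposition}[Shift of the critical time]\label{prop:shift}
In the uniform case, \eqref{tc} holds, and
\[
\m_N(0)=i+\big(\tfrac i2+o(1)\big)\beta_N+O(N^{-1/2}).
\]
\end{proposition}

\begin{proof}
We work at $\om=\tilde\om(0)\to i\sigma^2$, where $m_s(i\sigma^2)=i$, with the notation of the previous proof. Let $p=M^e_{aa}M^e_{bb}$ and $\ell=|M^e_{ab}|+|M^e_{ba}|$. These are bounded and independent of $h$. Since $\|M-M^e\|\le C|h|$, we have $\sum_{a\ne b}\E\ell\le CN^{3/2}$, and $p\to-1$ in probability, uniformly in $e$. The resolvent identity reads
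\[
M_{ba}=M^e_{ba}-\bar hM^e_{bb}M_{aa}-hM^e_{ba}M_{ba},\qquad
M_{aa}=M^e_{aa}-hM^e_{aa}M_{ba}-\bar hM^e_{ab}M_{aa}.
\]
It implies
\[
\E[hM_{ba}]=-\E[|h|^2M^e_{bb}M_{aa}]+O(N^{-1}\E\ell),\qquad (1-|h|^2p)M_{aa}=M^e_{aa}+O\big((|h|+|h|^2)\ell\big).
\]
Thus $M^e_{bb}M_{aa}-p$ is always $O(\ell+\min(1,|h|^2))$, and it equals $|h|^2p^2/(1-|h|^2p)+O(\ell)$ when $|p+1|\le\frac12$. By independence,
\[
\E[hM_{ba}]=-\frac{s^2}N\E p-(1+o(1))\,\E\frac{|h|^4}{1+|h|^2}+O(N^{-1}\E\ell).
\]
The derivative of $x^4/(N+x^2)$ is at most $2x^2/\sqrt N$, so $N\E\frac{|h|^4}{1+|h|^2}=\beta_N+O(N^{-1/2})$. Also $N^{-2}\sum_{a\ne b}\E p=\bar m^2+O(N^{-1/2})$. Summing in $1+\om m_A=N^{-1}\sum_{a,b} A_{ab}M_{ba}$ gives
\[
1+\om\bar m+s^2\bar m^2=-(1+o(1))\beta_N+O(N^{-1/2}).
\]
As $\om=\sigma^2\bar m$, the left side is $1+\m_N(0)^2$, and the formula for $\m_N(0)$ follows. Using $J'(i)=-2$, we then have
\[
it_c^*=J(\m_N(E_c))=-(i+o(1))\beta_N+(1+o(1))E_c+O(N^{-1/2}).
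\]
The real and imaginary parts of this equation give \eqref{tc}.
\end{proof}

\section{Resolvent estimates via random signs}\label{sec:res}

Let $\cF$ be the $\sigma$-field generated by everything except the signs, and write $\PP',\E'$ for conditioning on $\cF$. By Markov's inequality, an event of high probability also has high $\PP'$-probability, uniformly on an $\cF$-measurable event of high probability. All integrands below are bounded by powers of $N$, so exceptional events contribute $O(N^{-D})$; we mostly omit these terms.

The matrices $S=(s_{ab})=(|B_{ab}|^2)$ and $\tau=(B_{ab}^2)$ are $\cF$-measurable, with entries $O(1/N)$. With $\mathring S=(s_{ab}-\sigma^2/N)$, the covariance operator of $B$ is
\[
\cS[Y]:=\diag(S\dd(Y))+\tau\circ Y^{\mathsf T}=\sigma^2\av Y+\diag(\mathring S\dd(Y))+\tau\circ Y^{\mathsf T}.
\]
For $a\ne b$, let $H^\vartheta$ be obtained from $H$ by multiplying $B_{ab}$ and $B_{ba}$ by $\vartheta\in[-1,1]$, and put $D=\sqrt N\,d/d\vartheta$. Let $\partial_{ab}$ be the Wirtinger derivative in $h_{ab}$, so that $\partial_{ab}R=-Re_ae_b^*R$. Averaging over one sign and using the trapezoid rule gives, for smooth $F$,
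\be\label{ibp}
\E'[B_{ab}F]=\E'[(s_{ab}\partial_{ba}+\tau_{ab}\partial_{ab})F]+O\Big(N^{-2}\,\E'\sup_\vartheta|D^3F(H^\vartheta)|\Big).
\ee
We will combine it with $\sum_b(s_{ab}\partial_{ba}+\tau_{ab}\partial_{ab})R_{by}=-(\cS[R]R)_{ay}$.

\subsection{A priori bounds and a weak law}

Fix a small $\zeta>0$ and a large $C_0$, and let $\mathscr D=\{|z|\le N^{C_0},\ \eta\ge N^{-1+\zeta}\}$.

\begin{lemma}\label{lem:apriori}
Simultaneously for $z\in\mathscr D$,
\be\label{selfenergy}
\|\cS[R]-\sigma^2g\|\prec\Upsilon:=\Psi\sqrt{\Im g}+\Psi^2 .
\ee
With high probability, $\Im g\le C$ and $\av{|R|}\le C\log N$ on $\mathscr D$, and
\be\label{entries}
\max_{a,b}|R_{ab}|\le\frac C{\eta+\Im g}\qquad\text{whenever}\quad\eta+\Im g\ge N^{\zeta/2}\Psi^2 .
\ee
\end{lemma}

\begin{proof}
Setting row and column $a$ of $H$ to zero changes $R$ by $O(1/\eta)$ in trace norm, and makes it independent of $(s_{ac})_c$. So Hoeffding's inequality gives $(\mathring S\dd(R))_a\prec N^{-1}\|R\|_\HS+\Psi^2=\Upsilon$. Also $\|\tau\circ R^{\mathsf T}\|\le CN^{-1}\|R\|_\HS$. This proves \eqref{selfenergy}.

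For $I=\{a,b\}$, Schur's formula gives the block $R_I=(H_I-z-Y^*R^{(I)}Y)^{-1}$. Here $R^{(I)}$ is the resolvent of the minor, and $Y=Y_A+Y_B$ is the $(N-2)\times2$ off-diagonal block of $A+B$. Let $Q=(\Im R^{(I)})^{1/2}$, and let $P$ project on the orthogonal complement of the two columns of $QY_A$. Then
\[
Y^*Q^2Y\ge Y^*QPQY=Y_B^*QPQY_B .
\]
The matrix $QPQ$ does not involve the signs in $Y_B$. Padded with zeros, it differs from $\Im R$ by $O(1/\eta)$ in trace norm. By Hanson--Wright and the first paragraph, the right side is $\sigma^2\Im g$ times the identity, up to $O_\prec(\Upsilon)$. Under the condition in \eqref{entries} we thus have $-\Im R_I^{-1}\ge c(\eta+\Im g)$, which proves \eqref{entries}.

In particular $\Im g\le C$. Applied with a larger $C_0$, this shows that every interval of length $\eta$ within distance one of $E$ contains $O(N\eta)$ eigenvalues of $H$. Summing over such intervals gives $\av{|R|}\le C\log N$.
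\end{proof}

\begin{proposition}\label{prop:weak}
For every $\delta>0$, with high probability, each $z\in\mathscr D$ satisfies $\Im g(z)\le\delta$ or $|g(z)-\m(z)|\le\delta$. The second inequality holds on all of $\B\cap\mathscr D$.
\end{proposition}

\begin{proof}
Fix $z$ and an integer $n$. Let $\mathscr U_0=\{u:\Im u\ge\delta,\ |u|\le C/\delta,\ |u-\m(z)|\ge\delta\}$, and let $\mathscr U_j$ be its $j\delta/(2n)$-neighborhood. By \eqref{entries}, it suffices to bound $\PP(g\in\mathscr U_0)$.

A solution of $u=m_s(z+\sigma^2u)$ in $\C_+$ satisfies $1+zu+u^2=0$, and so equals $\m(z)$. By compactness and Lemma \ref{lem:macro}(c), the function $f(u)=u-m_A(z+\sigma^2u)$ therefore satisfies $|f|\ge c$ on $\mathscr U_n$, uniformly in $z$, on an $\cF$-measurable event of high probability.

For $j<n$, take a smooth $0\le\varphi\le1$ equal to one on $\mathscr U_j$ and supported in $\mathscr U_{j+1/2}$. The matrix $U(u)=-\varphi(u)f(u)^{-1}M(z+\sigma^2u)$ has bounded derivatives, and the resolvent identity gives
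\[
\varphi(g)=\av{U(g)(B+\sigma^2g)R}.
\]
We apply \eqref{ibp} with $F=(RU(g))_{ba}$. Changing $\vartheta$ moves $g$ by $O(\Psi^2)$, so every term vanishes unless $g\in\mathscr U_{j+1}$. In that case, by \eqref{entries} and for all $\vartheta$, the resolvent has bounded entries and rows and columns of norm $O(\eta^{-1/2})$. The derivatives of $g$ are then $O(\Psi^2)$.

Differentiating $R$ leaves $\av{U(\sigma^2g-\cS[R])R}\prec\Psi$, by Lemma \ref{lem:apriori}. Differentiating $U(g)$ gives $O(\Psi^2N^{-1}\|R\|_\HS)=O(\Psi^3)$. The remainders sum to $O(N^{-1}\eta^{-1/2})$. Hence
\[
\PP(g\in\mathscr U_j)\le N^{-\zeta/3}\,\PP(g\in\mathscr U_{j+1})+O(N^{-D}).
\]
Iterating, with $n$ arbitrary, proves the first statement. For small $\delta$ the two alternatives are incompatible on $\B$, and the second holds at $z=i$ by Lemma \ref{lem:macro}(c). We conclude by connectedness.
\end{proof}

\subsection{Isotropic law in the bulk}

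Let $\Pi=(B+\cS[R])R$. We use the following consequence of \cite[Lemma 1.4 and Theorem 1.5]{HKR}, in which no bound on $\|A\|$ is required. \medskip

\noindent\textbf{Self-consistent equation.}
\textit{Let $A$ be deterministic and Hermitian. Let $B$ be Hermitian, with independent centered upper-triangular entries such that all moments of $\sqrt NB_{ab}$ are bounded, and put $\cS[Y]=\E BYB$. The equation $\cM=(A-z-\cS[\cM])^{-1}$ has a unique solution with $\Im\cM\ge0$. Suppose that $|E|,\eta\le1/\zeta$, $\eta\ge N^{-1+\zeta}$, $\|\cM\|=O(1)$, and $R=O_\prec(\Lambda)$ for a deterministic $1\le\Lambda\le N^{\zeta/10}$. Then, for deterministic $Y$ of bounded norm,}
\be\label{hkr}
\Pi=O_\prec(\Lambda^4\Psi),\qquad \av{Y\Pi}\prec\Lambda^7\Psi^2 .
\ee

\begin{theorem}[Conditional isotropic law]\label{thm:iso}
There is an $\cF$-measurable event $\Omega$ of high probability such that, under $\PP'$, uniformly on $\Omega$ and in $z\in\B\cap\mathscr D$, the matrix $X=R-M_z$ satisfies
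\[
X=O_\prec(\Psi),\qquad X=-M_z\Pi+O_\prec(\Psi^2+N^{-1/2}).
\]
\end{theorem}

\begin{proof}
On $\Omega$ we require that $|m_A-m_s|\le\delta_0$ on $\K$, that $|g-\m|\le c_0$ on $\B\cap\mathscr D$ with high $\PP'$-probability, and that
\be\label{Omega}
\|\mathring S\|+\|\tau-\E\tau\|+\sup_{\om\in\K}\|\mathring S\dd(M(\om))\|_\infty\le N^{-1/2}\log N .
\ee
The first two norms are controlled by the standard bound for matrices with bounded independent entries. The third is controlled by the first paragraph of the proof of Lemma \ref{lem:apriori}, applied to $A$. From now on $\cF$ is frozen.

We first check that $\cM$ is bounded. Suppose that $\|\cM-M_z\|\le c_0/2$. Put $\hat\om=z+\sigma^2\av\cM$ and $\mathcal E=\cS[\cM]-\sigma^2\av\cM$, so that
\[
\cM-M(\hat\om)=M(\hat\om)\,\mathcal E\cM .
\]
By \eqref{Omega}, $\|\mathcal E\|_\HS\le C\log N$, and hence $\|\dd(\cM-M(\hat\om))\|_2\le C\log N$. The rows of $\mathring S$ have norm $O(N^{-1/2})$, so a second use of \eqref{Omega} gives $\|\mathcal E\|\le CN^{-1/2}\log N$. Taking the trace and using \eqref{stab}, we find $\|\cM-M_z\|\le CN^{-1/2}\log N$. At $\eta=2T$ this conclusion needs no hypothesis, because $\|\cM\|\le1/\eta$ and $|\psi'-1|\le\frac14$ on $\{\Im\om\ge2\}$. Since $\cM$ is continuous in $z$ by uniqueness, the conclusion propagates to all of $\B\cap\C_+$.

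Now assume that $R=O_\prec(\Lambda)$ with $1\le\Lambda\le N^{\zeta/20}$. Let $\hat\om=z+\sigma^2g$, which is within $c_0$ of $\om_0(z)$, and $\hat M=M(\hat\om)$. Then
\be\label{hatM}
R-\hat M=-\hat M\Pi+\hat M(\tau\circ R^{\mathsf T})R+\hat M\diag(\mathring S\dd(R))R .
\ee
A grid in $\K$ allows us to treat $\hat\om$ as deterministic in isotropic bounds. For each $b$, the hypothesis gives $\sum_a\bar x_a\tau_{ab}R_{ba}\prec\Lambda/N$, and so $(\tau\circ R^{\mathsf T})R=O_\prec(\Lambda^2\Psi)$. With \eqref{hkr}, the first two terms of \eqref{hatM} are $O_\prec(\Lambda^4\Psi)$.

Since $\|\mathring S\dd(R)\|_2\prec\Lambda$, the last term has Hilbert--Schmidt norm $O_\prec(\Lambda^2\sqrt N\Psi)$. It follows that $\|\dd(R-\hat M)\|_2\prec\sqrt N\Lambda^4\Psi$, and then $\|\mathring S\dd(R-\hat M)\|_2\prec\Lambda^4\Psi$. We split $\dd(R)=\dd(\hat M)+\dd(R-\hat M)$ in the last term. The first part contributes $O_\prec(\Lambda N^{-1/2})$ by \eqref{Omega}, and the second $O_\prec(\Lambda^5\Psi)$ by Cauchy--Schwarz. Thus
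\be\label{boot}
R=\hat M+O_\prec(\Lambda^5\Psi)=O_\prec(1).
\ee
The function $\eta\,\Im R_{xx}$ increases with $\eta$, and $\eta|\partial_\eta R_{xy}|\le(\Im R_{xx}\Im R_{yy})^{1/2}$. So $R=O_\prec(1)$ at height $\eta$ implies $R=O_\prec(N^{\zeta/20})$ down to height $N^{-\zeta/20}\eta$. Starting from $\eta\ge1$, finitely many steps give \eqref{boot} everywhere, with $\Lambda=1$. Its trace reads $\psi(\hat\om)=z+O_\prec(\Psi)$, and \eqref{stab} gives the first claim.

For the second claim, write $M=M_z$. By \eqref{subord},
\[
X=-M\Pi+M(\cS[M]-\sigma^2\av M)R+M\cS[X]X+M\cS[X]M .
\]
The second term is $O_\prec(N^{-1/2})$ by \eqref{Omega}. Summing first over the index $a$ of $s_{ab}$ or $\tau_{ab}$, as above, gives $\cS[X]X=O_\prec(\Psi^2)$ and $(\tau\circ X^{\mathsf T})M=O_\prec(N^{-1/2})$. With $\varpi=\Psi^2+N^{-1/2}$, we obtain
\[
X=-M\Pi+M\diag(S\dd(X))M+O_\prec(\varpi).
\]
As $\|\mathring S\dd(X)\|_2\prec\Psi$, \eqref{hkr} yields $\av{YX}=\sigma^2\av X\av{YM^2}+O_\prec(\varpi)$ for bounded diagonal $Y$. The number $1-\sigma^2\av{M^2}=\psi'(\om(z))$ is bounded away from zero by \eqref{stab}, so the choice $Y=I$ gives $\av X\prec\varpi$. The choice $Y=\diag(Ns_{ac})_c$ then gives $\|S\dd(X)\|_\infty\prec\varpi$, which concludes the proof.
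\end{proof}

\subsection{Fluctuations of the weighted resolvent}

Removing the factor $N^\eps$ from the timescale requires a bound with no such loss. To identify the limit we also assume that
\be\label{class}
\text{either }|\E\chi^2|<1\quad(\mathfrak c:=1),\qquad\text{or $H$ and $v$ are real}\quad(\mathfrak c:=2).
\ee
With independent standard complex Gaussians $\mathsf g_k$, define on $\C_+$
\[
\xi(w)=\frac2{w+i}\sum_{k\ge0}\mathsf g_k\Big(\frac{w-i}{w+i}\Big)^k,\qquad\text{so that}\quad\E\,\xi(w)\overline{\xi(w')}=\frac{2i}{w-\overline{w'}} .
\]
For entries with all moments, mesoscopic Gaussian fluctuations of this kind are proved in \cite{CES}.

\begin{proposition}\label{prop:clt}
On an $\cF$-measurable event of probability $1-o(1)$,
\be\label{second}
\E'|\W(z)-\m_N(z)|^2\le\frac C{N\eta}\qquad\text{for }z\in\B,\quad N^{-1/2}\le\eta\le N^{-1/6}.
\ee
Under \eqref{class}, the function $\xi_N(w):=N^{1/3}(\W-\m_N)(E_c+N^{-1/3}w)$ converges in law to $\sqrt{\mathfrak c}\,\xi$, locally uniformly on $\C_+$.
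\end{proposition}

\begin{proof}
By \eqref{unif}, we may replace $\W-\m_N$ by $X_{vv}$ in both cases. We work on $\Omega$. With $M_{\bar z}=M_z^*$, Theorem \ref{thm:iso} extends to the lower half-plane by conjugating all entries. Fix a scale $\eta$ as in \eqref{second} and set $\hat X=X/\Psi$. We write $\approx$ for equality up to $O_\prec(N^{-1/12})$, and note that $\Psi+\sqrt\eta\approx0$.

Consider variables $\hat X_k=\hat X_{x_ky_k}(z_k)\prec1$, $0\le k\le p$, with $|\Im z_k|\asymp\eta$. We claim that
\be\label{wick}
\E'\prod_{k=0}^p\hat X_k\approx\sum_{k=1}^p\E'\Big[\Gamma_k\prod_{l\ne0,k}\hat X_l\Big],\qquad
\Gamma_k=\sum_{a,b}M_{xa}\hat X_{by}\big(s_{ab}M'_{ay'}\hat X'_{x'b}+\tau_{ab}M'_{x'a}\hat X'_{by'}\big),
\ee
where unprimed vectors and matrices refer to the index $0$, and primed ones to the index $k$.

To see this, write $\hat X_0\approx-\Psi^{-1}(M\Pi)_{xy}$ and apply \eqref{ibp} to $F=R_{by}\prod_{k\ge1}\hat X_k$. The derivative of $R_{by}$ cancels $\cS[R]R$. The derivative of $\hat X_k$ produces
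\[
\Psi^{-2}\sum_{a,b}M_{xa}R_{by}\big(s_{ab}R'_{ay'}R'_{x'b}+\tau_{ab}R'_{x'a}R'_{by'}\big).
\]
Replacing $R'$ by $M'$ in the sum over $a$ costs $O_\prec(\Psi)$. Replacing the two other resolvents by $X,X'$ costs $O_\prec(\sqrt\eta)$. What is left is $\Gamma_k$.

For the remainder in \eqref{ibp}, let $r_a=\Psi+\sum_k(|(M_{z_k})_{x_ka}|+|(M_{z_k})_{ay_k}|)$ and $[r^j]=N^{-1}\sum_ar_a^j$. Then $[r^2]\le C\Psi^2$ and $[r^4]\le C\Psi^2(\eta+\Psi^2)$. Uniformly in $\vartheta$ and for $1\le j\le3$,
\[
\hat X_k\prec1,\quad R_{by}\prec r_b,\quad D^jR_{by}\prec r_a+r_b,\quad D\hat X_k\prec\frac{r_ar_b}\Psi,\quad D^j\hat X_k\prec\frac{(r_a+r_b)^2}\Psi .
\]
The terms in which $0,1,2,3$ of the factors $\hat X_k$ are differentiated are therefore dominated by $\Psi^{-1}[r^2]$, $\Psi^{-2}[r^4]$, $\Psi^{-3}[r^2][r^4]$ and $\Psi^{-4}[r^4]^2$ respectively. All are negligible, and \eqref{wick} follows.

Take $p=1$, $z_1=\bar z_0$, and all vectors equal to $v$. Then $|\Gamma_1|\le C\eta(\|Xv\|^2+\|X^*v\|^2)\le C(1+\Im\W)$, which proves \eqref{second}.

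We now take $\eta=N^{-1/3}$ and spectral parameters within $O(\eta)$ of $E_c$. Let $\Phi$ be a product of variables $\hat X_{vv}(z_l)$, and set
\[
q_j=\E'[\hat X_{jv}\hat X'_{vj}\Phi],\qquad \tilde q_j=\E'[\hat X_{jv}\hat X'_{jv}\Phi].
\]
Apply \eqref{wick} to these quantities, with $\hat X_0=\hat X_{jv}$. In each case all terms but one have the form $N^{-1}\sum_b(Mu^b)_j\,O_\prec(1)$, with bounded deterministic vectors $u^b$. Such terms are $O_\prec(N^{-1/2})$ in the norm $|q|_1=N^{-1}\sum_j|q_j|$. In that norm, then,
\be\label{qeq}
q_j\approx\sum_aM_{ja}M'_{aj}(Sq)_a,\qquad \tilde q_j\approx\sum_aM_{ja}M'_{ja}(\tau\tilde q)_a .
\ee
Both kernels have bounded absolute column sums. Let $[q]$ be the average of the $q_j$. By \eqref{Omega}, the first relation gives $q\approx\sigma^2[q]\,\dd(MM')$ in $|\cdot|_1$. The matrix $MM'$ is a divided difference of $M(\cdot)$, so \eqref{Omega} and Cauchy's estimate give $\|\mathring S\dd(MM')\|_\infty\prec N^{-1/2}$. Therefore $(Sq)_a\approx\sigma^2[q]$, uniformly in $a$.

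By \eqref{subord}, $\av{MM^*}=\Im m_A/\Im\om\le\sigma^{-2}$, and similarly for $M'$. So the second relation in \eqref{qeq}, with \eqref{Omega}, gives
\[
|\tilde q|_1\le\sigma^{-2}|\E\chi_B^2|\,|\tilde q|_1+O_\prec(N^{-1/12}).
\]
In the first case of \eqref{class} this forces $|\tilde q|_1\approx0$. In the second case, the two terms of $\Gamma_k$ coincide when all vectors equal $v$. In both cases, for such $\Gamma_k$,
\[
\E'[\Gamma_k\Phi]\approx\mathfrak c\,\sigma^2(MM')_{vv}[q],\qquad [q]\approx\E'[\eta(R'R)_{vv}\Phi]=\E'\Big[\eta\,\frac{R_{vv}-R'_{vv}}{z-z'}\,\Phi\Big].
\]
If $z,z'$ are in the same half-plane, then $[q]\approx0$ by Theorem \ref{thm:iso} and Cauchy's estimate. If $z=E_c+\eta w$ and $z'=E_c+\eta\overline{w'}$, we may replace $R,R'$ by $M,M'$. In probability, $M_{vv}\to i$, $M'_{vv}\to-i$ and $\om(z)\to i\sigma^2$, so that $\sigma^2(MM')_{vv}\to1$ by the resolvent identity. Thus \eqref{wick} becomes Wick's recursion with covariance $2i\mathfrak c/(w-\overline{w'})$, and the conditional moments converge in probability to those of $\sqrt{\mathfrak c}\,\xi$. Tightness follows from \eqref{second} and Montel's theorem.
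\end{proof}

\subsection{An upper bound outside the bulk}

\begin{proposition}\label{prop:global}
In the fixed case, there are $c_1,C>0$, independent of $\kappa$, such that for every $\delta>0$, with high probability,
\[
\Im\W(z)\le C\Big(\eta+\Im\m(z)+\delta+\frac{\nu_v(|x|>2s+c_1)}\eta\Big)\qquad\text{for }|E|\le N^2,\quad N^{-7/20}\le\eta\le1.
\]
\end{proposition}

\begin{proof}
Let $\varsigma=1/(\sqrt N\eta)=o(1)$, $\om=z+\sigma^2\E'g$, $\gamma=\Im\om$ and $M=M(\om)$. Adding to $H$ a nonzero off-diagonal $2\times2$ block $V=O(N^{-1/2})$ at $I=\{a,b\}$ turns $R$ into $R+R\Theta R$, with $\Theta=-(V^{-1}+R_I)^{-1}$. By Cramer's rule,
\be\label{Theta}
|\Theta_{ab}|+|\Theta_{ba}|\le CN^{-1/2},\qquad|\Theta_{aa}|\le C|R_{bb}|/N,\qquad|\Theta_{bb}|\le C|R_{aa}|/N .
\ee
By Lemma \ref{lem:apriori}, $N^{-1}\sum_b|R_{bb}|^2\prec\min(\Im g/\eta,1/\Im g)\le\eta^{-1/2}$. If $\nabla_e$ denotes the effect of flipping one sign, it follows that for any matrix $Y$
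\[
\sum_e|\nabla_e\Tr YR|^2\prec N^{-1}\eta^{-1/2}\|RYR\|_\HS^2 .
\]
We use the moment inequality $\|F-\E'F\|_p\le C_p\|(\sum_e|\nabla_eF|^2)^{1/2}\|_p$ of \cite{BBLM}, valid for $p\ge2$, and note that $(N\eta^{5/2})^{-1/2}\le N^{-1/16}$. For $Y=vv^*$ it gives $\|\Im\W-\E'\Im\W\|_p\prec N^{-1/16}\|\Im\W\|_p$. So with high probability
\be\label{conc}
\Im\W\le2\,\E'\Im\W+1/N .
\ee
For $Y=I/N$ it gives $\|g-\E'g\|_2\prec\Psi\sqrt\gamma$.

For a unit vector $y$ and $u=M^*y$, we have
\be\label{mean}
\E'R_{yy}-M_{yy}=-\E'\Pi_{uy}+\E'\av{u,(\cS[R]-\sigma^2\E'g)Ry}.
\ee
Put $Z=(\Im M_{yy}\,\E'\Im R_{yy})^{1/2}=\sqrt{\gamma\eta}\,\|u\|(\E'\|Ry\|^2)^{1/2}$. By \eqref{selfenergy} and Cauchy--Schwarz, the last term of \eqref{mean} is $O_\prec(\varsigma Z)$.

The term $\E'\Pi_{uy}$ consists only of the remainders in \eqref{ibp}. Every monomial in $D^3R_{by}$ contains $R_{ab}$ or $R_{ba}$, except for $R_{bb}R_{aa}R_{bb}R_{ay}$. Using \eqref{Theta} to pass from $H^\vartheta$ to $H$, we get
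\[
\sup_\vartheta|D^3R_{by}|\le\frac C\eta|R_{bb}|^2|R_{ay}|+\frac C{\eta^2}\ell_{ab}\big(|R_{ay}|+|R_{by}|\big),\qquad \ell_{ab}:=|R_{ab}|+|R_{ba}|+\varsigma|R_{bb}| .
\]
The row sums and the Hilbert--Schmidt norm of $(\ell_{ab})$ are at most $C\eta^{-3/2}\sqrt{N(\eta+\Im g)}$. Multiplying by $N^{-2}|u_a|$, summing, and using $\Im g\le C$, we obtain
\[
|\E'\Pi_{uy}|\le C\big(N^{-1}\eta^{-5/2}+N^{-3/2}\eta^{-4}\big)Z\le CN^{-1/10}Z .
\]
So each of $\Im M_{yy}$ and $\E'\Im R_{yy}$ is at most twice the other, plus $1/N$.

Averaging over $y=e_a$ gives $\Im m_A(\om)/\Im\om\le3/\sigma^2$. Choose $c_1$ so small that $\Im m_s/(2c_1)\ge4/\sigma^2$ on the top side of the rectangle $\{|\Re\om|\le2s+2c_1,\ 0<\Im\om\le2c_1\}$. The ratio $\Im m_A(\om)/\Im\om$ decreases with $\Im\om$, so by Lemma \ref{lem:macro}(c) our $\om$ is outside this rectangle. It is thus at distance at least $c_1$ from $[-2s-c_1,2s+c_1]$, and
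\[
\Im M_{vv}\le\gamma/c_1^2+\nu_v(|x|>2s+c_1)/\eta .
\]
Proposition \ref{prop:weak} gives $\gamma\le\eta+\Im\m+\delta$, and we conclude with \eqref{conc}.
\end{proof}

\section{Emergence of the outlier and optimal tail conditions}\label{sec:out}

We begin with the eigenvalues that lie outside the bulk.

\begin{proposition}\label{prop:outside}
Let $\eta_{\mathrm{ext}}$ be the supremum of $\Im\la$ over all $t\le T$ and all eigenvalues $\la\notin\B$ of $G_t$. In the uniform case, $\eta_{\mathrm{ext}}\prec1/N$. In the fixed case, $\eta_{\mathrm{ext}}\le N^{-7/20}+O_\PP(\varrho_N)$.
\end{proposition}

\begin{proof}
Since $\E\|H\|_\HS^2=O(N)$, all eigenvalues satisfy $|\la|\le N^{C_0}$ outside an event of probability $O(N^{1-2C_0})$. Note also that if an eigenvalue satisfies $|\m(\la)-i/t|\le2\delta$ with $\delta$ small, then $|\la-it^*|\le C\delta$ by applying $J$, and so $\la\in\B$.

In the uniform case, \eqref{sphere} and Lemma \ref{lem:apriori} give $\W-g\prec\Psi$. An eigenvalue $\la\in\mathscr D$ thus has $g(\la)=i/t+o(1)$, and Proposition \ref{prop:weak} places it in $\B$. As $\zeta$ and $C_0$ are arbitrary, the claim follows.

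In the fixed case, Lemma \ref{lem:macro}(a) for $H$ shows that $\W-\m\to0$ in probability, uniformly on $\{\eta\ge\kappa\}$. So the eigenvalues in this region are in $\B$. If $\eta\le\kappa$ and $|E|\ge2-\kappa$, then $\Im\m=O(\sqrt\kappa)$. For small $\kappa$, Proposition \ref{prop:global} shows that $\Im\W\ge1/T$ is then possible only if $\eta\le N^{-7/20}+C\nu_v(|x|>2s+c_1)$. Lemma \ref{lem:macro}(b) concludes the proof.
\end{proof}

\begin{theorem}[Emergence of an outlier with two moments]\label{thm:main}
Let $\eps>0$. In the uniform case, the following holds with high probability, simultaneously for all $t\in(0,T]$ with $|t-t_c|\ge N^{-1/3+\eps}$. If $t>t_c$, exactly one eigenvalue of $G_t$ lies in the disk
\[
D\Big(z_t,\frac{N^{\eps/4}}{\sqrt{N(t-t_c)}}\Big),
\]
and all the others satisfy
\be\label{others}
\Im\la<\frac{N^\eps}{N(t-t_c)^2}.
\ee
If $t<t_c$, every eigenvalue satisfies \eqref{others}. In the fixed case, the same holds for the bulk eigenvalues, with probability $1-o(1)$.
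\end{theorem}

If $v$ is uniform and $\E|\chi|^3<\infty$, then \eqref{curve} gives $z_t=it^*+O(N^{-1/2})$, and the statement of \cite{DE} holds without any modification.

\begin{proof}
Take $\zeta=\eps/8$. By Proposition \ref{prop:outside}, we only need to consider bulk eigenvalues, and we may assume that $\eta=\Im\la\ge N^{-1+4\zeta}$. Theorem \ref{thm:iso} and \eqref{unif} give $|\W-\m_N|\le N^\zeta\Psi$ on $\B\cap\mathscr D$, with the stated probability. By \eqref{secular} and \eqref{lower}, we must then have $t\ge t_0$ and
\[
\eta\,|\la-z_t|^2\le CN^{2\zeta-1}.
\]
By \eqref{curve}, $\Im z_t$ has the sign and the order of $t-t_c$. If $|\la-z_t|\ge\frac12|\Im z_t|$, we obtain \eqref{others}. Otherwise $t>t_c$ and $\eta\asymp t-t_c$, so that $\la$ is in the disk.

The radius of the disk is $o(t-t_c)$. On its boundary we therefore have $\eta\asymp t-t_c$ and $|\W-\m_N|<|\m_N-i/t|$. By Rouch\'e's theorem it contains exactly one eigenvalue.
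\end{proof}

We now remove the factor $N^\eps$. The limit that appears inside the window is described by a Gaussian analytic function, as in other rank-one models \cite{Tao,FI}.

\begin{theorem}[The exact timescale]\label{thm:window}
The following hold in both the uniform and the fixed case.
\begin{enumerate}
\item[(i)] For every $\delta>0$ there is $K$ such that, for large $N$ and with probability at least $1-\delta$: at all times $t\le t_c-KN^{-1/3}$, no bulk eigenvalue has $\Im\la\ge\delta N^{-1/3}$; at all times $t\in[t_c+KN^{-1/3},T]$, exactly one does, and it is within $\delta N^{-1/3}$ of $z_t$.
\item[(ii)] Assume \eqref{class}, and let $t=t_c+\alpha N^{-1/3}$ with $\alpha\in\R$ fixed. The points $N^{1/3}(\la-E_c)$ converge in law, as a point process on $\C_+$, to the zeros of
\[
F_\alpha(w)=\sqrt{\mathfrak c}\,\xi(w)-w/2+i\alpha .
\]
For each $k$, the $k$-th largest imaginary part of a bulk eigenvalue, multiplied by $N^{1/3}$, is tight in $(0,\infty)$. In particular, the two highest have heights of the same order.
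\end{enumerate}
The word `bulk' can be omitted if $v$ is uniform, or if $\PP(|\chi|>x)=o(x^{-8/3})$.
\end{theorem}

\begin{proof}
We use the variable $w=N^{1/3}(z-E_c)$, for $z\in\B$ with $\Im w\ge\delta$. We claim that on this domain
\be\label{envelope}
|\xi_N(w)|\le\Xi\,\frac{|w|^{3/4}}{\Im w},\qquad\text{with }\Xi=O_\PP(1).
\ee
For $|w|\ge N^{1/7}$, this follows from the bound $|\xi_N|\le N^{1/28}(\Im w)^{-1/2}$ given by Theorem \ref{thm:iso} and \eqref{unif}. For $|w|\le N^{1/7}$, subharmonicity on the disk $D(w,\Im w/2)$ gives
\[
\frac{|\xi_N(w)|^2(\Im w)^2}{|w|^{3/2}}\le C\int_{\Im u\ge\delta/2,\ |u|\le2N^{1/7}}\frac{|\xi_N(u)|^2}{|u|^{3/2}}\,d^2u .
\]
By \eqref{second}, the right side has conditional expectation at most $C\int_{\delta/2}^\infty y^{-3/2}dy<\infty$. This proves \eqref{envelope}.

Times $t<t_0$ are covered by Theorem \ref{thm:main}. For the other times in (i), \eqref{curve} shows that $w_t=N^{1/3}(z_t-E_c)$ satisfies $|\Re w_t|\le|\Im w_t|$ and $|w_t|\ge cK$. Suppose that $|w-w_t|\ge\delta$. If $|w-w_t|\le|w_t|/2$, then $\Im w\asymp|w|\asymp|w_t|$. Otherwise $|w-w_t|\ge\frac13\max(|w|,|w_t|)$. In both cases \eqref{envelope} gives
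\[
|\xi_N(w)|\le C\,\Xi\,\delta^{-1}K^{-1/4}\,|w-w_t| .
\]
For large $K$, by \eqref{lower}, we thus have $|\W-\m_N|<|\m_N-i/t|$ at all these points and times, with probability at least $1-\delta$. This excludes eigenvalues there. If $t<t_c$, the disk $D(w_t,\delta)$ is in the lower half-plane. If $t>t_c$, it contains exactly one eigenvalue by Rouch\'e's theorem. This proves (i).

For (ii), we have $\m_N(E_c)=i/t_c$, while $t_c\to1$ and $\m_N'(E_c)\to-\frac12$ in probability. By Proposition \ref{prop:clt}, $N^{1/3}(\W-i/t)$ converges in law to $F_\alpha$, and the zeros converge by Hurwitz's theorem. By \eqref{envelope} and \eqref{lower}, the zeros with $\Im w\ge\delta$ satisfy $|w|=O_\PP(1)$, which bounds the heights from above.

For the lower bound, it suffices that $F_\alpha$ have infinitely many zeros almost surely. This is true of $\xi$ by \cite{PV}. Since $\sqrt r\,\xi(r\,\cdot)$ has the law of $\xi$, the function $\sqrt rF_\alpha(r\,\cdot)$ converges in law to $\sqrt{\mathfrak c}\,\xi$ as $r\to0$, and Hurwitz's theorem transfers the property to $F_\alpha$.

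Under the last hypothesis of the theorem, Proposition \ref{prop:outside} gives $\eta_{\mathrm{ext}}=o_\PP(N^{-1/3})$.
\end{proof}

In the fixed case $t_c$ depends on the decomposition of $H$, but part (i) determines it from the trajectories up to $O_\PP(N^{-1/3})$. It remains to decide when it can be replaced by $1$, and $z_t$ by $it^*$.

\begin{definition}
The emergence is \emph{standard} if, for every $\delta\in(0,\frac12)$, there is $K\ge1$ such that the following holds for large $N$ with probability at least $1-\delta$. At all times $t\in[1+KN^{-1/3},T]$, one eigenvalue of $G_t$ lies in $D(it^*,\delta t^*)$, and the other $N-1$ have imaginary part less than $\delta N^{-1/3}$.
\end{definition}

\begin{theorem}[Optimal tail conditions]\label{thm:iff}
For uniform $v$, the emergence is standard if and only if $\PP(|\chi|>x)=O(x^{-8/3})$. It is standard for every sequence of deterministic unit vectors if and only if $\PP(|\chi|>x)=O(x^{-3})$, and this condition is already necessary for $v=e_1$.
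\end{theorem}

\begin{proof}
We compare standard emergence with the condition
\be\label{crit}
\m_N(0)=i+O_\PP(N^{-1/3}).
\ee
If \eqref{crit} holds, then \eqref{curve} gives $z_t=(1+o_\PP(1))it^*+O_\PP(N^{-1/3})$ uniformly in $t$, and so $t_c=1+O_\PP(N^{-1/3})$. The emergence is then standard by Theorem \ref{thm:window}, provided that $v$ is uniform or that the tail is $o(x^{-8/3})$.

Conversely, assume standard emergence and take $t=1+KN^{-1/3}$. By \eqref{second} and subharmonicity, $\W-\m_N=O_\PP(N^{-1/3})$ uniformly on $D(it^*,t^*/2)$. With probability at least $1-\delta$, this disk contains a solution of \eqref{secular}. Since $\m_N$ is Lipschitz and $\delta$ is arbitrary, \eqref{crit} follows.

In the uniform case, Proposition \ref{prop:shift} shows that \eqref{crit} is equivalent to $\beta_N=O(N^{-1/3})$. This holds for a tail $O(x^{-8/3})$ by integration, and it implies such a tail because $\beta_N\ge\frac N2\PP(|\chi|>\sqrt N)$.

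In the fixed case, a tail $O(x^{-3})$ gives $\delta_N=O_\PP(\theta_N)=O_\PP(N^{-1/3})$, and hence \eqref{crit}.

Finally, assume \eqref{crit} for $v=e_1$. By Lemma \ref{lem:macro}(c) and \eqref{stab}, we then have $M_{11}=i+O_\PP(N^{-1/3})$ at the deterministic point $\om=\tilde\om(0)$. By Schur's formula,
\[
-\frac1{M_{11}}=\om-A_{11}+\sum_{b,c\ge2}A_{1b}M^{(1)}_{bc}A_{c1},
\]
where $M^{(1)}$ is the resolvent of the minor. The terms $b\ne c$ have a total second moment $O(1/N)$. So for some $K$ and all large $N$, the sum
\[
\Sigma=\sum_{b\ge2}|A_{1b}|^2\,\Im M^{(1)}_{bb}
\]
lies in a deterministic interval of length $KN^{-1/3}$ with probability at least $\frac12$.

Let $\mathcal Q(Y)$ be the supremum of the probabilities that $Y$ falls in a given interval of this length. The Kolmogorov--Rogozin inequality \cite{Rogozin} states that $\mathcal Q(\sum Y_b)\le C(\sum_b(1-\mathcal Q(Y_b)))^{-1/2}$ for independent $Y_b$. We apply it to $\Sigma$, conditionally on the minor. We have $\sum_b|M_{bb}-M^{(1)}_{bb}|\le C$, so by Lemma \ref{lem:macro}(a), with probability $1-o(1)$, at least $N/2$ indices satisfy $\Im M^{(1)}_{bb}\ge\frac12$. For such an index, no interval contains both a value of the summand with $|\chi_A|\le2$ and one with $|\chi_A|>2\sqrt KN^{1/3}$. Thus
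\[
1-\mathcal Q(Y_b)\ge p_N:=\PP(|\chi_A|>2\sqrt KN^{1/3}).
\]
It follows that $Np_N$ is bounded, which is the condition $\PP(|\chi|>x)=O(x^{-3})$.
\end{proof}

We close with a complement to Theorem \ref{thm:window}. For a fixed $v$, one large entry can lift an eigenvalue far from the bulk to the critical height or above, so the condition $o(x^{-8/3})$ in that theorem cannot be replaced by $O(x^{-8/3})$.

\begin{proposition}[A competing eigenvalue]\label{prop:counter}
Let $\chi$ be real and symmetric, with density proportional to $|x|^{-1-p}$ for large $|x|$, where $2<p\le8/3$. There are deterministic vectors $v$ and $c>0$ such that, for large $N$ and with probability at least $c$, every $G_t$ with $t\in[\frac12,T]$ has an eigenvalue with $\Re\la>3$ and $\Im\la\ge cN^{1-p/2}$.
\end{proposition}

\begin{proof}
Let $k=\lfloor\delta N^{p/2-1}\rfloor$ with $\delta$ small, and $v=k^{-1/2}(e_1+\dots+e_k)$. With probability of order $\delta$, exactly one entry $h_{ab}$ with $a\le k<b$ lies in $[3,4]$. Condition on this event and on $I=\{a,b\}$. Up to $O(\delta)+o(1)$ in total variation, $H$ is then distributed as $H^0+V$. Here $H^0$ is an unconditioned copy of $H$, $V=h(e_ae_b^*+e_be_a^*)$, and $h$ is independent of $H^0$ with a bounded density on $[3,4]$. If $R^0$ is the resolvent of $H^0$, then
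\be\label{woodbury}
\W=R^0_{vv}-(R^0_{va},R^0_{vb})\,(V^{-1}+R^0_I)^{-1}\,(R^0_{av},R^0_{bv})^{\mathsf T}.
\ee

Split $R^0=R^{\rm in}+R^{\rm out}$, according to whether the eigenvalues lie in $[-\frac52,\frac52]$. By Lemma \ref{lem:macro}(a) and polarization, $R^{\rm in}_{aa},R^{\rm in}_{bb},R^{\rm in}_{vv}\to m_1$ and $R^{\rm in}_{ab}\to0$ in probability, uniformly on a complex neighborhood of $[3,5]$. By invariance under signed permutations, the off-diagonal entries in a row of $R^{\rm in}$ are orthogonal in $L^2$, with second moments $O(1/N)$. Hence also $\sqrt kR^{\rm in}_{av}\to m_1$ and $\sqrt kR^{\rm in}_{bv}\to0$.

With probability $1-o(1)$, the function $\det(V^{-1}+R^{\rm in}_I)$ therefore has a simple real zero $E_0$, which is $C^1$-close to $h+1/h$ as a function of $h$. In particular, $E_0$ has a bounded density given $H^0$.

For $x,y\in\{e_a,e_b,v\}$, the function $R^{\rm out}_{xy}$ is the Stieltjes transform of a measure whose expected total variation is $O(\delta/k)$, by Lemma \ref{lem:macro}(b). We use the classical weak-type inequality \cite{Garnett}: the nontangential maximal function of the Stieltjes transform of a measure $\mu$ exceeds $u$ on a set of length at most $C\|\mu\|/u$. So, with probability at least $\frac34$, all these functions are $O(\delta/k)$ at $z=E_0+w/k$, for $w$ in a given compact subset of $\C_+$. Writing $m=m_1(E_0)\in\R$ and $m'=m_1'(E_0)>0$, we obtain from \eqref{woodbury}
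\[
\W(E_0+w/k)=m-\frac{m^2}{2m'w}+O(\delta)+o(1).
\]
The main term equals $i/t$ at $w=m^2/(2m'(m-i/t))$, which stays in a compact subset of $\C_+$ for $t\in[\frac12,T]$. For small $\delta$, Rouch\'e's theorem gives an eigenvalue near $E_0$ whose imaginary part is of order $1/k$.
\end{proof}

\end{document}
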